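\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{observ}{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\gon}{\mathrm{gon}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title[Brill-Noether Existence for Finite Graphs]{Brill-Noether Existence for Finite Graphs:\\ Series-Parallel Graphs and Genus Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
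In 2008, Baker conjectured that the Brill-Noether existence theorem holds for finite graphs, and in particular that a graph of genus $g$ has gonality at most $\fl{(g+3)/2}$. Algebraic geometry gives the required divisors only after subdividing the edges. In this paper, we develop a method for descending divisors of rank one from a subdivision to the graph itself. We prove the gonality conjecture for all graphs with no $K_4$ minor, in every genus; the bound is attained in this class. We also prove the existence conjecture, in all ranks, for every graph of genus six, the first genus in which it was open. The conjecture for arbitrary graphs remains open, and we show where the method stops.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Baker and Norine~\cite{BN07} proved a Riemann-Roch theorem for finite graphs, and Amini and Manjunath~\cite{AM10} explained it through the geometry of the Laplacian lattice. Riemann-Roch compares the ranks of two divisors, but it does not say how large the rank can be in a given degree. For algebraic curves, this is the subject of Brill-Noether theory. The question treated here is whether the existence half of that theory holds for finite graphs.

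\subsection{Chip-Firing and Gonality}
Let $G=(V,E)$ be a finite connected multigraph without loops, of genus $g=|E|-|V|+1$. A \emph{divisor} is a point $D\in\Z^V$, thought of as a number of chips on each vertex. Its degree is the total number of chips, and it is \emph{effective} if $D\ge0$. A vertex fires by sending one chip along each of its edges, and two divisors are \emph{equivalent} if they differ by a sequence of firings. We say that $D$ \emph{reaches} a vertex $w$ if it is equivalent to an effective divisor with a chip on $w$.

\vspace{.2cm}
\noindent\textbf{Problem.} \emph{How many chips are needed for a divisor which reaches every vertex?}
\vspace{.2cm}

This number is the \emph{gonality} $\gon(G)$. More generally, the rank $r(D)$ is the largest integer $r$ such that $D-F$ is equivalent to an effective divisor for every effective $F$ of degree $r$; it is $-1$ if there is no such $r\geq 0$. So $\gon(G)$ is the least degree of a divisor of positive rank. The Riemann-Roch theorem states that
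\[r(D)-r(K_G-D)=\deg(D)-g+1,\]
where $K_G(v)$ is the valence of $v$ minus two.

\subsection{Brill-Noether Existence for Graphs}
\begin{conj}[Baker {\cite[Conjectures 3.9(1) and 3.10(1)]{Bak08}}]\label{conj:BN}
If $r,d\geq0$ and $(r+1)(g-d+r)\le g$, then $G$ has a divisor of degree $d$ and rank at least $r$. In particular,
\[\gon(G)\le\fl{(g+3)/2}.\]
\end{conj}

The last inequality is the \emph{gonality conjecture}. By specialising from algebraic curves, Baker proved the analogous statement for metric graphs. He also proved it for the graph $G_N$ obtained by dividing every edge into $N$ parts, for a suitable $N$ \cite[Theorems 3.12 and 3.20]{Bak08}. Draisma and Vargas~\cite{DV21} gave a combinatorial proof for metric graphs in rank one.

The difficulty is to pass from $G_N$ back to $G$. This is not always possible: van Dobben de Bruyn, Smit and van der Wegen~\cite{DSW22} found graphs with $\gon(G_2)<\gon(G)$. A general proof of Conjecture~\ref{conj:BN} was proposed in~\cite{Cap12}, but it has a gap, see~\cite{BJ16}. The conjecture is known in genus at most five, by a case analysis of Atanasov and Ranganathan~\cite{AR18}, and for special families such as cactus graphs~\cite{Duo22} and complete graphs. Manjunath~\cite{Man22,Man26} obtained approximate versions for dense graphs and for expanders. We refer to~\cite{Man26,MP26} for its present status.

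\subsection{Reformulation in Terms of the Laplacian Lattice}
Let $Q$ be the Laplacian of $G$ and let $L_G=Q(\Z^V)$. Two divisors are equivalent exactly when their difference lies in $L_G$. By~\cite{AM10}, the number $r(D)+1$ is the $\ell_1$-distance from $-D$ to the Sigma-Region of $L_G$, the set of integral points dominated by no point of the lattice. The gonality conjecture thus asks for an \emph{integral} point of degree $-\fl{(g+3)/2}$ at distance at least two from this region. Specialisation produces divisors with chips at rational points of the edges, and our task is to remove the denominators.

\subsection{Descent from a Subdivision}
A graph is \emph{series-parallel} if it has no $K_4$ minor; equivalently, if it has treewidth at most two. The class is closed under subdivision and under multiplying edges. It contains all cactus graphs and all outerplanar graphs.

\begin{theo}[Gonality conjecture for series-parallel graphs]\label{theo:sp}
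Every series-parallel graph $G$ of genus $g$ satisfies $\gon(G)\le\fl{(g+3)/2}$.
\end{theo}

The bound is attained in every genus. The theorem comes from a stronger form of Baker's specialisation lemma for these graphs. Let $K=\C((\tau))$ and let $X$ be a smooth, projective, geometrically connected curve over $K$. We say that $X$ \emph{has dual graph $G$} if it has a regular model over $\C[[\tau]]$ whose special fibre is reduced and nodal, with smooth components and dual graph $G$. Baker's lemma bounds $\gon(G)$ by the gonality of $X$ over $K$. We can replace $K$ by its algebraic closure.

\begin{theo}[Geometric specialisation]\label{theo:spec}
If $X$ has a series-parallel dual graph $G$, then $\gon(G)$ is at most the gonality of $X$ over $\overline K$.
\end{theo}

For arbitrary graphs, we show that descent is possible in degree four when $N$ is odd. A curve of genus six has five pencils of degree four, counted with multiplicity, and five is odd. This gives our second result.

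\begin{theo}[Genus six]\label{theo:six}
Conjecture~\ref{conj:BN} holds, for all $r$ and $d$, for every graph of genus six.
\end{theo}

Here is the idea behind Theorem~\ref{theo:sp}. A pencil on $X$ maps the vertices of $G$ to a metric tree. If all distances in that tree were integers, we would have a divisor on $G$. In general the tree cannot be rounded, because three points of an integral tree have distances with even sum. We therefore round only the distances between adjacent vertices, and we give up the tree. We keep a family of chip configurations which is large enough to reach every vertex. Around a triangle, such a family needs only the triangle inequalities and no parity condition. Series-parallel graphs can be assembled one triangle at a time.

We do not prove Conjecture~\ref{conj:BN} in general. Our main rounding lemma fails for $K_4$, see Section~\ref{sec:K4}.

\subsection{Organisation of the paper}
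Section~\ref{sec:prel} introduces pencils on a graph and states their existence, which is proved in Section~\ref{sec:exist}. This is the only place where algebraic geometry is used. Section~\ref{sec:states} contains the rounding lemma. Theorems~\ref{theo:sp} and~\ref{theo:spec} are deduced in Section~\ref{sec:sp}, and Theorem~\ref{theo:six} is proved in Section~\ref{sec:six}. Examples, algorithmic issues and some further remarks occupy the last three sections.

\subsection*{Basic Notations}
We assume $|V|\ge2$, the other case being trivial. We write $\E$ for the set of oriented edges. An oriented edge $e$ has a head $e^+$, a tail $e^-$ and a reverse $\bar e$, and $\E_v$ is the set of oriented edges with head $v$. A \emph{cochain} is a function $y:\E\to\R$ with $y(\bar e)=-y(e)$. For a function $f$ on $V$ and a cochain $y$, put
\[\nabla f(e)=f(e^+)-f(e^-),\qquad \partial y(v)=\sum_{e\in\E_v}y(e),\]
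so that $Q=\partial\nabla$.

A \emph{rounding} of a real number $x$ is an integer at distance less than one from $x$, that is, $\fl x$ or $\ce x$. A \emph{direction} at a point $t$ of a metric tree $T$ is a connected component of $T\setminus\{t\}$.

\section{Preliminaries}\label{sec:prel}

\subsection{Real Cochains and their Roundings}
For a divisor $A$ and a cochain $y$, define
\[A_y(v)=A(v)+\sum_{e\in\E_v}\fl{y(e)}.\]
Call an edge \emph{fractional} for $y$ if $y$ is not an integer on it. Since $\fl x+\fl{-x}$ is $0$ for integral $x$ and $-1$ otherwise, we have
\begin{equation}\label{eq:deg}
\deg(A)=\deg(A_y)+\#\{\text{edges fractional for }y\}.
\end{equation}
One should picture $A_y$ as the chips on the vertices, with one more chip inside each fractional edge. We shall use two simple facts.

\begin{observ}\label{obs:round}
If $y'$ is an integral cochain with $|y'(e)-y(e)|<1$ for all $e$, then $A+\partial y'\ge A_y$.
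\end{observ}

Indeed, $y'(e)\geq\fl{y(e)}$ for all $e$.

\begin{observ}\label{obs:three}
If $x+x'+x''=0$ and $n$ is a rounding of $x$, then there are roundings $n'$ of $x'$ and $n''$ of $x''$ with $n+n'+n''=0$.
\end{observ}

Indeed, choose $\theta\in[0,1)$ with $n=\fl{x+\theta}$, and take $n'=\fl{x+x'+\theta}-\fl{x+\theta}$ and $n''=-\fl{x+x'+\theta}$.

\subsection{Pencils on a Graph}
The next definition is modelled on harmonic morphisms to trees~\cite{ABBR15,DV21}. It keeps only the inequalities that we need.

\begin{defi}
A \emph{pencil of degree $d$ and order $N$} on $G$ consists of
\begin{itemize}
\item a divisor $A$ of degree $d$;
\item a finite tree $T$ with edges of length $1/N$, and a map $\varphi$ from $V$ to the nodes of $T$;
\item numbers $\beta(e)\in\frac1N\Z$, for $e\in\E$, such that $\beta(e)+\beta(\bar e)=\delta(e)$, where $\delta(e)$ denotes $\dist(\varphi(e^+),\varphi(e^-))$.
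\end{itemize}
For a vertex $v$ and a direction $\xi$ at $\varphi(v)$, let $\E_{v,\xi}$ be the set of $e\in\E_v$ with $\varphi(e^-)\in\xi$. We require, for all $v$ and $\xi$,
\begin{align}
&A(v)+\sum_{e\in\E_v}\fl{\beta(e)}\ge1,\tag{P1}\\
&A(v)+\sum_{e\in\E_v\setminus\E_{v,\xi}}\fl{\beta(e)}+\sum_{e\in\E_{v,\xi}}\fl{\beta(e)-\delta(e)}\ge0.\tag{P2}
\end{align}
\end{defi}

Thus $v$ has enough chips to supply all the edges which leave in any one direction. It may not have enough for two directions at once.

The members of the pencil are indexed by the points of $T$. For $s,t\in T$, put
\begin{align*}
y_t(e)&=\beta(e)-\text{length}\bigl([\varphi(e^+),t]\cap[\varphi(e^+),\varphi(e^-)]\bigr),\\
f_{s,t}(v)&=\text{length}\bigl([s,t]\cap[s,\varphi(v)]\bigr).
\end{align*}

\begin{lemm}\label{lem:members}
Each $y_t$ is a cochain, and $y_t=y_s+\nabla f_{s,t}$. We have $A_{y_t}\ge0$ for all $t\in T$, and $A_{y_{\varphi(w)}}(w)\ge1$ for all $w\in V$.
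\end{lemm}

\begin{proof}
In a tree, the length of $[a,b]\cap[a,c]$ is $\frac12(\dist(a,b)+\dist(a,c)-\dist(b,c))$. This gives the first two assertions. If $t=\varphi(v)$, then $y_t=\beta$ on $\E_v$, and (P1) applies. Otherwise let $\xi$ be the direction at $\varphi(v)$ containing $t$. Then $y_t=\beta$ on $\E_v\setminus\E_{v,\xi}$ and $y_t\ge\beta-\delta$ on $\E_{v,\xi}$, and (P2) applies.
\end{proof}

In particular, a pencil of order one gives a divisor of positive rank. Pencils of higher order come from curves. Write $K_N=\C((\tau^{1/N}))$; this is the only extension of $K$ of degree $N$.

\begin{prop}\label{prop:curve}
Let $X$ have dual graph $G$. If $X$ has, over $K_N$, a line bundle of degree $d$ with two independent sections, then $G$ has a pencil of degree $d$ and order $N$.
\end{prop}

\begin{theo}\label{theo:exist}
Every graph of genus $g$ has a pencil of degree $\fl{(g+3)/2}$. If $g=6$, it has a pencil of degree four and odd order.
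\end{theo}

\section{Proofs of Proposition~\ref{prop:curve} and Theorem~\ref{theo:exist}}\label{sec:exist}

The first proof combines Baker's specialisation argument with the tree of lattices in a two-dimensional vector space~\cite[Chapter II]{Ser80}. The later sections use only the two statements.

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
Let $R$ be the valuation ring of $K_N$, with uniformiser $\pi$ and valuation $\val(\pi)=1$. Change the base of the model to $R$ and resolve the singularities at the nodes. This gives a regular model with reduced special fibre and dual graph $G_N$. Denote its components by $C_x$, for $x$ a vertex of $G_N$. Extend the line bundle to a line bundle $\mathcal L$ on this model, and put $D(x)=\deg\mathcal L|_{C_x}$. Then $\sum_xD(x)=d$.

Let $W$ be a two-dimensional space of sections on the generic fibre. For $s\in W\setminus\{0\}$, let $o_s(x)$ be the order of $s$ along $C_x$. The horizontal part of the divisor of $s$ is effective. Intersecting it with $C_x$ gives
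\begin{equation}\label{eq:horiz}
D(x)+\sum_{x'\sim x}\bigl(o_s(x)-o_s(x')\bigr)\ge0,
\end{equation}
where the sum is over the edges of $G_N$ at $x$.

\vspace{.2cm}\noindent\textbf{The edges.}
Let $e\in\E$ correspond to the path $e^-=x_0,x_1,\dots,x_N=e^+$. Put
\[Y_s(e)=\frac1N\Bigl(o_s(e^+)-o_s(e^-)+\sum_{j=1}^{N-1}jD(x_j)\Bigr),\qquad k(e)=\sum_{j=1}^{N-1}D(x_j).\]
Then $Y_s(e)+Y_s(\bar e)=k(e)$, and $Y_s$ does not change when $s$ is scaled. Multiply \eqref{eq:horiz} at $x_j$ by $j$ and sum over $1\le j\le N-1$. We get $Y_s(e)\ge o_s(x_N)-o_s(x_{N-1})$. The right side is an integer, so
\begin{equation}\label{eq:floorY}
\fl{Y_s(e)}\ge o_s(x_N)-o_s(x_{N-1}).
\end{equation}

\vspace{.2cm}\noindent\textbf{The tree.}
For $v\in V$, the set $\Lambda_v=\{s\in W: o_s(v)\ge0\}$ is a free $R$-module of rank two. Let $\varphi(v)$ be its homothety class in the tree of lattices of $W$. Let $T$ be the subtree spanned by these classes, with edges of length $1/N$. The directions at $\varphi(v)$ in the full tree correspond to the lines in $\Lambda_v/\pi\Lambda_v$.

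Let $e$ have head $v$ and tail $u$, and put $n=N\delta(e)$. There are a basis $s_1,s_2$ of $\Lambda_v$ and an integer $c$ with $\Lambda_u=\pi^c\langle s_1,\pi^ns_2\rangle$. If $n>0$, the direction of $\varphi(u)$ is the line through $s_1$. For $s=as_1+bs_2$ with $o_s(v)=0$, we have
\[o_s(v)-o_s(u)=c+n-\min\bigl(\val(a)+n,\ \val(b)\bigr).\]
Let $B(e)=\max_sY_s(e)$. The formula shows that $Y_s(e)=B(e)$ whenever $b$ is a unit or $n=0$. It also shows that the minimum of $Y_s(e)$ is $B(e)-\delta(e)$, and that it is attained at $s_1$. In particular,
\[B(e)+B(\bar e)=\delta(e)+k(e).\]

\vspace{.2cm}\noindent\textbf{The vertices.}
Fix $v\in V$ and a line $\xi$ in $\Lambda_v/\pi\Lambda_v$. For $e\in\E_v$, put $B_\xi(e)=B(e)-\delta(e)$ if $\varphi(e^-)$ lies in the direction $\xi$, and $B_\xi(e)=B(e)$ otherwise. We have just seen that for each $e$ there is an $s\in\Lambda_v$ whose reduction spans $\xi$ and for which $Y_s(e)=B_\xi(e)$. This $s$ may depend on $e$.

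Restriction to $C_v$ embeds $\Lambda_v/\pi\Lambda_v$ in the space of rational sections of $\mathcal L|_{C_v}$ with no poles outside the nodes. Let $m_e$ be the order of a non-zero element of $\xi$ at the node corresponding to $e$. It depends only on $\xi$. For the section $s$ above, $m_e\ge o_s(x_{N-1})$ and $o_s(v)=0$. So \eqref{eq:floorY} gives $\fl{B_\xi(e)}\ge-m_e$, and
\begin{equation}\label{eq:vertex}
D(v)+\sum_{e\in\E_v}\fl{B_\xi(e)}\ \ge\ D(v)-\sum_{e\in\E_v}m_e\ \ge\ 0 .
\end{equation}
The last inequality is strict if the elements of $\xi$ vanish at a point of $C_v$ which is not a node. This happens for infinitely many $\xi$, because the ratio of two independent sections is a non-constant function on $C_v$. Choose such a $\xi$ which is not the direction of any $\varphi(e^-)$. We obtain
\begin{equation}\label{eq:vertex1}
D(v)+\sum_{e\in\E_v}\fl{B(e)}\ge1.
\end{equation}

Finally, choose one orientation $e$ of each edge. Put $\beta(e)=B(e)-k(e)$ and $\beta(\bar e)=B(\bar e)$. Let $A$ be obtained from $D|_V$ by adding $k(e)$ at $e^+$ for each chosen $e$. Then $\deg A=d$ and $\beta(e)+\beta(\bar e)=\delta(e)$. The inequalities \eqref{eq:vertex1} and \eqref{eq:vertex} become (P1) and (P2).
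\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:exist}]
By a theorem of Conrad~\cite[Appendix B]{Bak08}, there is a curve $X$ over $K$ with dual graph $G$ and with all components rational. It has genus $g$. By the Brill-Noether existence theorem~\cite{KL72}, $X$ has over $\overline K$ a line bundle of degree $\fl{(g+3)/2}$ with two independent sections. These are defined over some $K_N$, and Proposition~\ref{prop:curve} applies.

Now let $g=6$. By Hensel's lemma $X$ has a $K$-point, so there is a Poincar\'e bundle on $X\times\mathrm{Pic}^4(X)$. Hence the locus $W^1_4$ of line bundles with at least two independent sections is the degeneracy locus of a map of vector bundles defined over $K$. Its expected dimension is zero. Whatever its actual dimension, it carries a zero-cycle class over $K$ whose degree is given by the Porteous formula~\cite[Theorem 14.4]{Ful98}. This degree is $6!/(3!\,4!)=5$, see~\cite[Chapter VII, \S4]{ACGH85}. Therefore $W^1_4$ has a closed point of odd degree $N$. It gives a line bundle over $K_N$, and Proposition~\ref{prop:curve} applies again.
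\end{proof}

\section{Rounding a Tree Metric along a $2$-Tree}\label{sec:states}

A \emph{$2$-tree} is a simple graph built from a single edge by repeatedly adding a vertex joined to both ends of an existing edge. In this section, $H$ is a $2$-tree and $\varphi$ is any map from its vertices to a metric tree $T$. For an edge $uv$ of $H$, put $\delta_{uv}=\dist(\varphi(u),\varphi(v))$.

\subsection{States}
Suppose that a rounding $n_{uv}=n_{vu}$ of $\delta_{uv}$ has been chosen for every edge.

\begin{defi}
A \emph{state} assigns an integer $z(u,v)\ge0$ to each ordered pair of adjacent vertices, so that
\begin{itemize}
\item[(i)] $z(u,v)+z(v,u)=n_{uv}$;
\item[(ii)] for each $u$, the points $\varphi(v)$ with $z(u,v)>0$ all lie in one direction at $\varphi(u)$.
\end{itemize}
Two states $z,z'$ are \emph{equivalent} if there is an integral function $f$ such that $z(u,v)-z'(u,v)=f(v)-f(u)$ for all adjacent $u,v$.
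\end{defi}

Note that $z(u,v)>0$ implies $\varphi(u)\ne\varphi(v)$. One can think of a marker on each edge $uv$, at distance $z(u,v)$ from $u$. Condition (ii) says that the markers which have left $u$ have all left in the same direction.

We say that $u$ is \emph{at rest} if $z(u,v)=0$ for all $v$. Otherwise $u$ \emph{points} in the direction given by (ii). We say that $u$ \emph{faces} a point $x\in T$ if $u$ is at rest or points in a direction containing $x$. So $u$ faces $\varphi(u)$ only when it is at rest.

\begin{theo}[Rounding lemma]\label{theo:round}
There are roundings $n_{uv}$ and a set $\mathcal Z$ of pairwise equivalent states such that, for every ordered pair $(u,v)$ of adjacent vertices:
\begin{itemize}
\item[(a)] in some state of $\mathcal Z$, the vertex $u$ is at rest and $v$ faces $\varphi(u)$;
\item[(b)] every integer strictly between $0$ and $n_{uv}$ is the value of $z(u,v)$ for some $z\in\mathcal Z$.
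\end{itemize}
\end{theo}

We shall only use that every vertex is at rest in some state. The rest of the statement is needed for the induction.

\subsection{Proof of Theorem~\ref{theo:round}}
For a single edge, take any rounding and all the states. Suppose now that we have roundings and a set $\mathcal Z$ for $H$. Add a vertex $m$ joined to the ends of an edge $pq$. Write
\[\delta=\delta_{pq},\qquad n=n_{pq},\qquad \delta_1=\delta_{pm},\qquad \delta_2=\delta_{mq}.\]
By (a) and (b), for every integer $0\le s\le n$ there is a state $z^s\in\mathcal Z$ with $z^s(p,q)=s$, in which $p$ faces $\varphi(q)$ and $q$ faces $\varphi(p)$.

We shall choose roundings $n_1$ of $\delta_1$ and $n_2$ of $\delta_2$, and an integer $c$. Let $z\in\mathcal Z$ and $s=z(p,q)$. An \emph{extension} of $z$ is given by a pair of integers $(s_1,s_2)$ with
\begin{equation}\label{eq:ext}
0\le s_1\le n_1,\qquad 0\le s_2\le n_2,\qquad s_1+s_2=s+c,
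\end{equation}
by setting
\[z(p,m)=s_1,\quad z(m,p)=n_1-s_1,\quad z(m,q)=s_2,\quad z(q,m)=n_2-s_2.\]
Let $\mathcal Z'$ be the set of all extensions of elements of $\mathcal Z$ which are states. By the last equation in \eqref{eq:ext}, they are pairwise equivalent.

Call an extension \emph{quiet} if it is a state, and if each of $p$ and $q$ stays at rest, or keeps its direction, as in $z$. It is enough to prove two things.
\begin{itemize}
\item Every $z\in\mathcal Z$ has a quiet extension. Then (a) and (b) persist for the old edges.
\item Properties (a) and (b) hold for the edges $pm$ and $mq$.
\end{itemize}

Let $o$ be the median of $\varphi(p),\varphi(q),\varphi(m)$ in $T$. If $o\ne\varphi(m)$, then $\varphi(p)$ and $\varphi(q)$ lie in the same direction at $\varphi(m)$. Condition (ii) then holds automatically at $m$, and $m$ faces both points. Up to exchanging $p$ and $q$, there are three cases.

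\vspace{.2cm}\noindent\textbf{Case 1: $o=\varphi(m)$.}
Here $\delta=\delta_1+\delta_2$. By Observation~\ref{obs:three}, we can choose $n_1+n_2=n$. Put $c=0$, and extend $z$ by
\[s_1=\min(s,n_1),\qquad s_2=s-s_1.\]
At most one of $z(m,p)$ and $z(m,q)$ is positive, so (ii) holds at $m$. If $s_1>0$, then $s>0$. So $p$ already points towards $\varphi(q)$, and this is also the direction of $\varphi(m)$. The same argument applies at $q$. Hence the extension is quiet.

Property (b) for the new edges follows by extending the states $z^s$. For (a), take a state in which $p$ is at rest. Its extension is $(0,0)$, in which $m$ faces $\varphi(p)$. This settles the pair $(p,m)$. If $n_1=0$, then $m$ is at rest too, and this also settles $(m,p)$. If $n_1>0$, then in the extension of $z^{n_1}$ the vertex $m$ is at rest and $p$ points towards $\varphi(m)$. The pairs $(q,m)$ and $(m,q)$ are symmetric.

\vspace{.2cm}\noindent\textbf{Case 2: $o=\varphi(p)\ne\varphi(m)$.}
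Here $\delta_2=\delta_1+\delta$. By Observation~\ref{obs:three}, we can choose $n_2=n_1+n$. Put $c=n_1$, and extend $z$ by $(0,s+n_1)$. Nothing changes at $p$. At $q$ we have $z(q,m)=z(q,p)$. If this number is positive, then $q$ already points towards $\varphi(p)$, which is the direction of $\varphi(m)$. So the extension is quiet. This gives (a) for $(p,m)$ and $(q,m)$, and realises all the values $n_1\le s_2\le n_2$.

Next take a state in which $p$ is at rest and $q$ faces $\varphi(p)$. If $\varphi(q)=\varphi(p)$, then $q$ is at rest. Otherwise $\varphi(p)$ and $\varphi(m)$ lie in the same direction at $\varphi(q)$. In either case, both $p$ and $q$ face $\varphi(m)$. Hence, for every $0\le j\le n_1$, the extension $(j,n_1-j)$ is a state in which $p$ and $q$ still face $\varphi(m)$. These states realise all values of $s_1$ and the remaining values of $s_2$, which proves (b). For $j=n_1$ the vertex $m$ is at rest, which proves (a) for $(m,p)$ and $(m,q)$.

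\vspace{.2cm}\noindent\textbf{Case 3: $o$ is distinct from $\varphi(p)$, $\varphi(q)$ and $\varphi(m)$.}
Seen from any one of these three points, the other two lie in the same direction.

We first choose $n_1$ and $n_2$ so that $n,n_1,n_2$ satisfy the three triangle inequalities. Start with $n_1=\ce{\delta_1}$ and $n_2=\ce{\delta_2}$. Then $n\le n_1+n_2$. Suppose that one of the other inequalities fails, say $n_1>n+n_2$. Since $\delta_1\le\delta+\delta_2<n+1+n_2$, we get $n+n_2<\delta_1<n+n_2+1$. We may then replace $n_1$ by $n+n_2$, and all three inequalities hold.

Put $c=\max(0,\,n_1-n,\,n_2-n)$. The triangle inequalities give
\begin{equation}\label{eq:c}
\max(0,\,n_1-n,\,n_2-n)\le c\le\min(n_1,\,n_2,\,n_1+n_2-n).
\end{equation}
We extend $z$ as follows.
\begin{itemize}
\item If $s=0$, use $(0,c)$.
\item If $s=n$, use $(n+c-n_2,\,n_2)$.
\item If $0<s<n$, use any solution of \eqref{eq:ext}.
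\end{itemize}
By \eqref{eq:c}, these pairs exist and satisfy \eqref{eq:ext}. If $n=0$, then $n_1=n_2=c$, and the first two rules agree. In this extension, $z(p,m)>0$ only if $z(p,q)>0$, and $z(q,m)>0$ only if $z(q,p)>0$. So it is quiet. This also gives (a) for $(p,m)$ and $(q,m)$.

In $z^s$, both $p$ and $q$ face $\varphi(m)$. So \emph{every} extension of $z^s$ is a state in which they face $\varphi(m)$. It follows that every pair $(s_1,s_2)\in[0,n_1]\times[0,n_2]$ of integers with $0\le s_1+s_2-c\le n$ occurs in such a state of $\mathcal Z'$. By \eqref{eq:c}, this applies to the pairs
\[\bigl(s_1,\ \max(0,c-s_1)\bigr)\quad(0\le s_1\le n_1),\qquad \bigl(\max(0,c-s_2),\ s_2\bigr)\quad(0\le s_2\le n_2).\]
This proves (b). The first list contains $(n_1,0)$, for which $m$ is at rest. This proves (a) for $(m,p)$ and $(m,q)$, and completes the induction. \qed

\begin{rema}
If the states came from the points of a tree with integral distances, Case 3 would force $2c=n_1+n_2-n$. We only need $c$ to lie in the interval \eqref{eq:c}. This is how the parity condition disappears.
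\end{rema}

\section{The Gonality Theorem for Series-Parallel Graphs}\label{sec:sp}

\begin{theo}\label{theo:descent}
If a series-parallel graph $G$ has a pencil of degree $d$, of any order, then $\gon(G)\le d$.
\end{theo}

\begin{proof}
The simple graph underlying $G$ is a spanning subgraph of a $2$-tree $H$, because the edge-maximal graphs without a $K_4$ minor are the $2$-trees \cite[Proposition 7.3.1]{Die17}. Apply Theorem~\ref{theo:round} to $H$ and to the map $\varphi$ of the pencil.

Let $e$ be an edge of $G$ with ends $u$ and $v$. We have $\beta(e)+\beta(\bar e)=\delta_{uv}$. By Observation~\ref{obs:three}, there are roundings $\beta'(e)$ and $\beta'(\bar e)$ of these two numbers whose sum is $n_{uv}$. For $z\in\mathcal Z$, put
\[y_z(e)=\beta'(e)-z(e^+,e^-),\qquad D_z=A+\partial y_z.\]
By (i), $y_z$ is an integral cochain, so $D_z$ is a divisor of degree $d$. Any two states of $\mathcal Z$ are equivalent, so $y_z-y_{z'}=\nabla f$ with $f$ integral. Hence $D_z-D_{z'}=Qf$, and all the $D_z$ are equivalent.

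Fix $z$ and a vertex $v$, and let $e\in\E_v$. If $z(v,e^-)=0$, then $y_z(e)=\beta'(e)\ge\fl{\beta(e)}$. In every case,
\[y_z(e)\ \ge\ \beta'(e)-n_{e^+e^-}\ =\ -\beta'(\bar e)\ \ge\ \fl{-\beta(\bar e)}\ =\ \fl{\beta(e)-\delta(e)}.\]
If $v$ is at rest, (P1) gives $D_z(v)\ge1$. If $v$ points in a direction $\xi$, then $z(v,e^-)=0$ for $e\in\E_v\setminus\E_{v,\xi}$, and (P2) gives $D_z(v)\ge0$. So every $D_z$ is effective. By (a), every vertex is at rest in some state. The common class of the $D_z$ therefore reaches every vertex.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{theo:sp} and~\ref{theo:spec}]
Combine Theorem~\ref{theo:descent} with Theorem~\ref{theo:exist} and with Proposition~\ref{prop:curve}, respectively.
\end{proof}

Riemann-Roch gives some further cases of Conjecture~\ref{conj:BN}.

\begin{lemm}\label{lem:RR}
If $\gon(G)\le\fl{(g+3)/2}$, then Conjecture~\ref{conj:BN} holds for $G$ whenever $\min(r+1,\,g-d+r)\le2$. In particular, it holds for all $r$ and $d$ if $g\le8$.
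\end{lemm}

\begin{proof}
The case $r=0$ is trivial, and the case $r=1$ follows by adding chips to a divisor of positive rank. If $g-d+r\le0$, every divisor of degree $d$ has rank at least $d-g\ge r$. If $g-d+r$ is $1$ or $2$, the pair $(r',d')=(g-d+r-1,\,2g-2-d)$ satisfies the hypothesis of the conjecture with $r'\le1$. Take $D'$ of degree $d'$ and rank at least $r'$. Then $K_G-D'$ has degree $d$ and rank at least $r$. Finally, two integers with product at most eight cannot both exceed two.
\end{proof}

\begin{coro}
For series-parallel graphs, Conjecture~\ref{conj:BN} holds whenever $\min(r+1,\,g-d+r)\le2$.
\end{coro}

\section{Brill-Noether Existence in Genus Six}\label{sec:six}

In this section there is no restriction on the minors of $G$. We round functions at a threshold, a standard device for comparing a graph with its subdivisions; compare~\cite{HKN13}.

\begin{theo}\label{theo:four}
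If a graph $G$ without bridges has a pencil of degree $d\le4$ and odd order $N$, then $\gon(G)\le d$.
\end{theo}

\begin{proof}
We may assume that $T$ is spanned by $\varphi(V)$. Since $N$ is odd, each $x\in\frac1N\Z$ has a unique nearest integer $[x]$, at distance less than $1/2$, and $[-x]=-[x]$. When $s$ and $t$ are nodes, $y_t$ and $f_{s,t}$ take their values in $\frac1N\Z$.

We shall find an integral cochain $y'$ with the following property. For every $w\in V$, there is an integral function $f'$ such that
\begin{equation}\label{eq:close}
|y'+\nabla f'-y_{\varphi(w)}|<1\quad\text{on every edge.}
\end{equation}
By Observation~\ref{obs:round} and Lemma~\ref{lem:members}, the divisor $A+\partial y'$ then reaches every vertex.

For adjacent nodes $t,t'$, let $U(t,t')$ be the set of vertices mapped to the side of $t'$. This set and its complement are non-empty. Say that $t$ \emph{looks at} $t'$ if some edge with both ends in $U(t,t')$ is fractional for $y_t$. Start at any node and keep moving to a node which is looked at. As $T$ is a finite tree, we arrive at one of two situations.

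\vspace{.2cm}\noindent\textbf{Case 1: some node $t$ looks at none of its neighbours.}
Put $y'=[y_t]$. Given $w$, let $f=f_{t,\varphi(w)}$ and $f'=[f]$. The function $f$ is zero, or vanishes outside a single set $U(t,t')$. So on each edge $e$, at least one of the three numbers $y_t(e)$, $f(e^+)$, $f(e^-)$ is an integer. The other two move by less than $1/2$ each. Since $y_{\varphi(w)}=y_t+\nabla f$, this proves \eqref{eq:close}.

\vspace{.2cm}\noindent\textbf{Case 2: two adjacent nodes $t,t'$ look at each other.}
Let $U=U(t,t')$ and let $\mu$ be the midpoint of $[t,t']$. On edges inside $U$, and on edges inside $V\setminus U$, the cochains $y_t$, $y_\mu$ and $y_{t'}$ agree. On an edge between $U$ and $V\setminus U$ we have $y_\mu=y_t\pm\frac1{2N}$, which is not an integer. There are at least two such edges, because $G$ has no bridge. By \eqref{eq:deg} and Lemma~\ref{lem:members}, at most four edges are fractional for $y_\mu$. Hence exactly two edges $e_1,e_2$ join $U$ to its complement, and each of the two sides contains exactly one edge fractional for $y_t$.

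Choose $\lambda\in\frac1N\Z$ so that $y=y_t+\lambda\nabla\mathbf 1_U$ is an integer on $e_1$, and put $y'=[y]$. Given $w$, write $y_{\varphi(w)}=y+\nabla f$ with $f=f_{t,\varphi(w)}-\lambda\mathbf 1_U$. The function $f$ is constant on the side which does not contain $w$.

Let $f'=\fl{f+\theta}$, where $\theta$ is uniform in $[0,1)$. Then $\nabla f'(e)$ is a rounding of $\nabla f(e)$, with mean $\nabla f(e)$. The error in \eqref{eq:close} is
\[(y'-y)(e)+(\nabla f'-\nabla f)(e).\]
It is less than one in absolute value if $y(e)$ is an integer or if $\nabla f(e)=0$. This leaves at most two edges: $e_2$, and the fractional edge on the side of $w$.

Orient such an edge so that $\varepsilon=y'(e)-y(e)\in[0,1/2)$. The error is greater than $-1$. It reaches $1$ only if $\nabla f(e)$ is rounded up by at least $1-\varepsilon$, and this has probability at most $\varepsilon$. The two probabilities add up to less than one, so some $\theta$ gives \eqref{eq:close}.
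\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:six}]
The two ends of a bridge are equivalent as divisors, and contracting the bridge changes neither the genus nor the gonality. So we may assume that $G$ has no bridge when bounding its gonality. Theorems~\ref{theo:exist} and~\ref{theo:four} give $\gon(G)\le4$. Lemma~\ref{lem:RR} gives all the other values of $r$ and $d$.
\end{proof}

\section{Examples}

\subsection{Sharpness}
Cools, Draisma, Payne and Robeva~\cite{CDPR12} showed that a chain of $g$ loops with suitable edge lengths has no divisor of positive rank in degree less than $\fl{(g+3)/2}$. The lengths can be taken to be integers, and the resulting finite graph is series-parallel. So Theorem~\ref{theo:sp} is sharp in every genus.

\subsection{Graphs with Large Blocks}
In a cactus graph, no edge lies on two cycles. Theorem~\ref{theo:sp} has no such restriction, and it applies to $2$-connected graphs of any genus. Examples are ladders, fans, loops of loops and triangulated polygons, with arbitrary multiplicities and arbitrary subdivisions of their edges.

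\subsection{The Complete Graph on Four Vertices}\label{sec:K4}
States can be defined on any simple graph, but Theorem~\ref{theo:round} fails for $K_4$. Let the vertices be $v,a,b,c$, and let $T$ be a star with three legs of length $3/2$. Send $v$ to the centre and $a,b,c$ to the three leaves. Then $n_{ab}=n_{bc}=n_{ca}=3$, while $n_{va},n_{vb},n_{vc}\in\{1,2\}$.

The sum $z(a,v)+z(v,b)+z(b,a)$ is the same for equivalent states. If $a$ is at rest, then $v$ points towards $\varphi(a)$, and the sum is $3$. If $b$ is at rest, then $v$ points towards $\varphi(b)$, and the sum is $n_{va}+n_{vb}$. So if each of $a,b,c$ is at rest in some state of one class, then
\[n_{va}+n_{vb}=n_{vb}+n_{vc}=n_{vc}+n_{va}=3,\]
which is impossible. The graphs of~\cite{DSW22} are built around the same parity phenomenon.

\section{Algorithmic Issues}

The proof of Theorem~\ref{theo:descent} is constructive, and it does not require listing the set $\mathcal Z$. All the divisors $D_z$ are equivalent, so one state is enough. We start with a state on the first edge of the $2$-tree and follow its quiet extensions. Each step depends only on $n$, $s$ and the three distances $\delta,\delta_1,\delta_2$.

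Suppose we are given the pencil, a construction order for the $2$-tree, and the distances along its edges. We then obtain an effective divisor of positive rank with $O(|E|)$ arithmetic operations. Our proof gives no efficient way to find the pencil itself.

\begin{question}
Given a series-parallel graph of genus $g$, can one find a divisor of degree $\fl{(g+3)/2}$ and positive rank in polynomial time?
\end{question}

\section{Concluding Remarks}

\subsection{Graphs without Short Cycles}
Series-parallel graphs have very small separators. At the other extreme, an elementary argument gives the gonality conjecture asymptotically. Its first step is in the spirit of Speckenmeyer's work on feedback vertex sets~\cite{Spe88}.

\begin{prop}
Let $H$ be a connected graph of genus $g$, minimum valence at least three and girth $\gamma\ge3$. Every subdivision $G$ of $H$ satisfies $\gon(G)\le g/2+5g/\gamma$.
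\end{prop}

\begin{proof}
The graph $H$ has $n\le2g-2$ vertices. Repeatedly delete a vertex with at least three edges lying on cycles of the current graph. Each deletion lowers the first Betti number by at least two. At the end, the remaining cycles are pairwise disjoint, and there are $c\le n/\gamma$ of them. Delete one vertex from each. We have now deleted at most $(g+c)/2$ vertices, and a forest remains.

Root its trees and put $k=\ce{\gamma/2}$. Delete all vertices whose depth lies in one residue class modulo $k$, chosen so that there are at most $n/k$ of them. The remaining trees have diameter at most $2k-4\le\gamma-3$. So no deleted vertex has two neighbours in the same tree.

Let $S$ be the set of deleted vertices. Then $|S|\le g/2+5g/\gamma$. Every component of $G-S$ is a tree joined to each vertex of $S$ by at most one edge. Such a set is called a strong separator, and one chip on each of its vertices gives a divisor of positive rank~\cite{DG20}.
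\end{proof}

\subsection{The General Case}
Theorem~\ref{theo:descent} applies to every pencil. Section~\ref{sec:K4} suggests that, beyond series-parallel graphs, one has to choose the pencil, as we did in genus six. Choosing one of odd order is not always possible by a count alone: in genus eight, the number of pencils of degree five is $14$.

In higher rank, the tree of lattices is replaced by a building of higher dimension. We do not know whether Theorem~\ref{theo:round} has an analogue there.

\begin{question}
Does Conjecture~\ref{conj:BN} hold for series-parallel graphs in every rank?
\end{question}

\end{document}
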